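\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coind}{Coind}

\title[Solid duality without finiteness hypotheses]{Solid Duality for Profinite Groups without Finiteness Hypotheses}
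\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise solid and profinite duality groups among all profinite groups, over any commutative profinite ring. Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman did so among groups of finite cohomological dimension whose cohomology with finite coefficients is finite. Up to passing to an open subgroup, we derive both properties at a prime $p$ from two vanishing conditions in low degrees, and also from duality for the single module $C(G,\F)$. Examples show that neither hypothesis can simply be deleted from the earlier theorem. We also recognise virtual Poincar\'e groups among all profinite groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines when a profinite group $G$ has a duality between its homology and its cohomology, with no finiteness assumption on $G$. Let $\Lambda\neq0$ be a commutative profinite ring and let $n\geq0$. Corob Cook, Gheorghiu, Marlasca Aparicio and Wasserman \cite{CGMW} study isomorphisms
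\begin{equation}\label{eq:duality}
\bH_j(G,D\otimes_\Lambda M)\cong\bH^{n-j}(G,M),\qquad j\in\Z,
\end{equation}
where $D$ is fixed and $M$ runs through the solid $\Lambda\br G$-modules of Clausen and Scholze \cite{Sch}. They work under two standing hypotheses. One is $\cd_\Lambda G=n$. The other is \emph{condition (FF)}: the groups $H^i(G,A)$ are finite for all $i$ and all finite $\Lambda\br G$-modules $A$. Their main theorem says that such a group has duality exactly when it is \emph{Cohen--Macaulay}, that is, when $\bH^\bullet(G,\Lambda\br G)$ is $\Lambda$-flat and concentrated in degree $n$.

We remove both hypotheses. Duality implies each of them, even if the isomorphisms \eqref{eq:duality} are not assumed to be natural. The Cohen--Macaulay condition implies neither. We replace it by two vanishing conditions in degrees below $n$. Together with the absence of torsion, these characterise duality groups among all profinite groups.

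\subsection{Background}
Duality for profinite groups goes back to Serre, Tate and Verdier \cite{Ser94}. Its formulation in the style of Bieri and Eckmann \cite{BE} is due to Pletch \cite{Ple} and to Symonds and Weigel \cite{SW}. Solid coefficients were introduced by Ansch\"utz and Le Bras \cite{AL} and compared with continuous ones by Tang \cite{Tang}. The classical criteria for duality, like that of \cite{CGMW}, start from a group of finite cohomological dimension. This includes Tate's criterion \cite[Theorem~3.4.6]{NSW}, which concerns a weaker, purely cohomological duality and does not need (FF). For groups locally of finite cohomological dimension, Heyer and Mann \cite{HM} show that a duality property of the classifying stack is equivalent to a finiteness condition on cohomology.

More is known when the dualising module has rank one. Farrell \cite{Far} recognised Poincar\'e duality groups among discrete groups of type FP from the first non-zero cohomology group with group ring coefficients. For pro-$p$ groups, Korenev \cite{Kor05} gave a criterion in terms of $H^n(G,\F\br G)$ for the existence of an open Poincar\'e subgroup, without assuming finite cohomological dimension; see also \cite{Kor04,Win} for $n=1$. Korenev's work is the closest precedent known to us. Our results treat arbitrary profinite groups and arbitrary dualising modules.

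\subsection{Framework}
We regard profinite and discrete modules as solid modules. Tensor products are solid and underived, as in the proof of \cite[Theorem~1]{CGMW}. Left and right modules are interchanged by inversion in $G$, and $G$ acts diagonally on tensor products over $\Lambda$. We write $\pi(\Lambda)$ for the set of primes that are not invertible in $\Lambda$. These are the characteristics of the quotients of $\Lambda$ by open maximal ideals, which we call its residue fields.

\begin{definition}
The group $G$ has \emph{duality of dimension $n$ on a class} of solid $\Lambda\br G$-modules if there is a solid $\Lambda\br G$-module $D$ such that isomorphisms \eqref{eq:duality} of solid $\Lambda$-modules exist for every $M$ in the class. No naturality is required. If the class consists of all solid modules, $G$ is a \emph{solid duality group}. If it consists of the profinite modules and $D$ is profinite, $G$ is a \emph{profinite duality group}.
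\end{definition}

For a prime $p$, let $I_G=C(G,\F)$ be the discrete module of continuous functions. It is the Pontryagin dual of $\F\br G$, and is a bimodule by $(gfh)(x)=f(hxg)$. We use the left action to form $\bH_i(G,M\otimes_{\F}I_G)$. The right action then makes these homology groups into $G$-modules.

\begin{definition}
The group $G$ is \emph{balanced of dimension $n$ at $p$} if the solid module $D_p=\bH^n(G,\F\br G)$ is non-zero and
\[
\bH^i(G,\F\br G)=0\quad\text{and}\quad\bH_i(G,D_p\otimes_{\F}I_G)=0\qquad\text{for all }i<n.
\]
\end{definition}

The second vanishing condition is modelled on Auslander's condition that $\Ext^n_R(N,R)$ have grade at least $n$. The definition asks nothing about degrees above $n$, and it does not require $D_p$ to be profinite.

\subsection{Main results}
Our first theorem is the classification.

\begin{thmA}[Duality without finiteness hypotheses]\label{thmA}
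Let $G$ be any profinite group, $\Lambda\ne0$ a commutative profinite ring and $n\geq0$. The following are equivalent.
\begin{enumerate}
\item $G$ is a solid duality group of dimension $n$ over $\Lambda$.
\item $G$ is a profinite duality group of dimension $n$ over $\Lambda$.
\item $G$ has duality of dimension $n$ on discrete $\Lambda\br G$-modules.
\item $G$ satisfies (FF), $\cd_\Lambda G=n$, and $G$ is Cohen--Macaulay over $\Lambda$.
\item For each $p\in\pi(\Lambda)$, the group $G$ has no element of order $p$ and is balanced of dimension $n$ at $p$.
\end{enumerate}
When they hold, $D=\bH^n(G,\Lambda\br G)$ is profinite, and for this $D$ there are isomorphisms \eqref{eq:duality} natural in the solid module $M$.
\end{thmA}

We call such a group a \emph{duality group} over $\Lambda$. By (5), the notion depends only on $\pi(\Lambda)$. For groups already known to satisfy (FF) and $\cd_\Lambda G=n$, the equivalence of (1), (2) and (4) is \cite[Theorems~1 and~2, Corollary~3]{CGMW}.

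The main step is the next theorem. It allows torsion, and it shows that duality can be tested on one coefficient module.

\begin{thmA}[Virtual duality from one module]\label{thmB}
Let $G$ be any profinite group, $p$ a prime and $n\geq0$. The following are equivalent.
\begin{enumerate}
\item Some open subgroup of $G$ is a duality group of dimension $n$ over $\F$.
\item $G$ is balanced of dimension $n$ at $p$.
\item There is a solid $\F\br G$-module $M$ such that $\bH_i(G,M\otimes_{\F}I_G)$ vanishes for $i<n$ and has a non-zero finite quotient $G$-module for $i=n$.
\end{enumerate}
\end{thmA}

A \emph{Poincar\'e group of dimension $n$ at $p$} is a duality group of dimension $n$ over $\F$ for which $D_p$ has order $p$. To recognise these groups, one vanishing condition is enough. Let $(-)^*$ denote Pontryagin duality, and consider Tate's modules
\[
E_i(G)=\varinjlim_U H^i(U,\F)^*.
\]
This is a direct limit of abstract groups over the open normal subgroups $U$, along the duals of corestriction. It is a discrete $G$-module, written $D_i(\Z/p\Z)$ in \cite{NSW}.

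\begin{thmA}[Poincar\'e duality]\label{thmC}
A profinite group $G$ has an open subgroup that is a Poincar\'e group of dimension $n$ at $p$ if and only if $E_i(G)=0$ for $i<n$ and $E_n(G)$ has a non-zero finite quotient $G$-module.
\end{thmA}

\begin{corA}\label{corD}
Let $G$ be a profinite group whose continuous cohomology $H^i(G,\F\br G)$ vanishes for $i<n$. Assume one of the following.
\begin{enumerate}
\item[(a)] $H^i(U,\F)$ is finite for all open $U\leq G$ and all $i<n$, and $H^n(G,\F\br G)$ has a non-zero finite $G$-submodule.
\item[(b)] $G$ is second countable, and $H^n(G,\F\br G)$ is finite and non-zero.
\end{enumerate}
Then some open subgroup of $G$ is a Poincar\'e group of dimension $n$ at $p$.
\end{corA}

In view of \cite{Kor05}, we claim no novelty for the pro-$p$ case of this corollary. The finiteness assumption on open subgroups in (a) cannot be omitted (Proposition~\ref{prop:orbifold}). We do not know whether second countability can be omitted from (b).

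\subsubsection{Proof sketch of the main theorems}
Let $D^\bullet$ be the complex computing $\bH^\bullet(G,\F\br G)$. A morphism $M\to D^\bullet[n]$ induces comparison maps $\bH_{n-i}(G,M\otimes A)\to H^i(G,A)$. Under the vanishing condition in Theorem~\ref{thmB}(3), an adjunction shows that such a morphism is determined by its comparison map for $A=I_G$ and $i=0$. If the morphism is non-zero, it follows that $1\in H^0(U,\F)$ lies in the image for some open subgroup $U$, and that this remains so after replacing $M$ by a profinite module. Dimension shifting then puts every cohomology class of $U$ with finite coefficients in the image. So these cohomology groups are compact, hence finite, and they vanish above degree $n$.

\subsection{Section summary}
Section~\ref{sec:setting} collects what we need about solid modules. Section~\ref{sec:finite} derives the finiteness conditions from vanishing conditions. Section~\ref{sec:main} proves the results stated above. Section~\ref{sec:examples} gives examples showing that their conditions are needed.

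\section{The condensed setting}\label{sec:setting}

This section recalls standard facts and proves three preliminary lemmas. Put $R=\Lambda\br G$; the case $G=1$ is allowed.

\subsection{Solid modules}
The following facts are taken from \cite[Section~3]{Tang} and \cite[Sections~2--4]{CGMW}. Direct limits are always filtered.

\begin{lemma}\label{lem:solid}
\leavevmode
\begin{enumerate}
\item Solid $R$-modules form an abelian category with exact products and direct limits. The products $R^J$ are compact projective generators. Every projective profinite module is compact projective.
\item Profinite and discrete $R$-modules embed in this category. Morphisms between them are the continuous homomorphisms, and exact sequences of either kind stay exact. On profinite modules, the solid tensor product and $\Tor$ agree with the profinite ones.
\item Every solid $R$-module is a direct limit of profinite $R$-modules.
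\item Projective solid modules are flat, and flat profinite $\Lambda$-modules are flat as solid modules.
\end{enumerate}
\end{lemma}

By (3) and (4), every solid $\F$-module is flat. The functors $\Tor^R_i$ commute with direct limits in both variables.

\subsection{Solid homology and cohomology}
Let $P_\bullet\to\Lambda$ be the bar resolution, with $P_i=R\br{G^i}$. Then
\[
\bH^i(G,M)=H^i\bigl(\iHom_R(P_\bullet,M)\bigr),\qquad \bH_i(G,M)=\Tor_i^R(\Lambda,M).
\]
The value of $\iHom_R(P_i,M)$ on a profinite set $S$ is $\Hom_R(R\br{G^i\times S},M)$. Hence $\iHom_R(P_i,-)$ is exact and commutes with products and direct limits, and so $\bH^i(G,-)$ commutes with products and direct limits. The bar complexes also show that homology and cohomology are unchanged by restriction of the coefficient ring. For profinite or discrete $M$, the underlying group of $\bH^i(G,M)$ is the continuous cohomology $H^i(G,M)$. For discrete $M$, the module $\bH^i(G,M)$ is discrete.

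\begin{lemma}\label{lem:induced}
Let $N$ be a solid $R$-module. Then $\bH_j(G,N\otimes_\Lambda R)=0$ for $j>0$. If $N$ is $\Lambda$-flat, then $\bH_j(G,N\otimes_\Lambda M)\cong\Tor^R_j(N,M)$ naturally in the solid module $M$.
\end{lemma}

\begin{proof}
For the first claim we may take $N$ profinite, by Lemma~\ref{lem:solid}(3). Then $x\otimes g\mapsto g^{-1}x\otimes g$ identifies $N\otimes_\Lambda R$ with a module induced from the trivial subgroup, and Shapiro's lemma applies. In the second claim, both sides are homological functors of $M$ and they agree in degree zero. Both vanish on projectives in positive degrees, by the first claim and the identity $R^J=\Lambda^J\otimes_\Lambda R$.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $M=\varprojlim M_\alpha$ be a directed inverse limit of finite $R$-modules. If $H^t(G,M_\alpha)$ is finite for all $\alpha$ and all $t<m$, then $\bH^i(G,M)\cong\varprojlim H^i(G,M_\alpha)$ for $i\leq m$.
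\end{lemma}

\begin{proof}
For a directed inverse system $(N_\alpha)$ of finite modules, consider the standard complex with terms $L^s(N_\bullet)=\prod_{\alpha_0\leq\dots\leq\alpha_s}N_{\alpha_0}$. It is a resolution of $\varprojlim N_\alpha$ by profinite modules, because higher inverse limits of finite groups vanish \cite[\S7]{Jen}. As cohomology commutes with products, there is a first quadrant spectral sequence
\[
E_1^{s,t}=L^s\bigl(H^t(G,M_\bullet)\bigr)\Longrightarrow\bH^{s+t}(G,M).
\]
By hypothesis $E_2^{s,t}=0$ for $s>0$ and $t<m$, which gives the result.
\end{proof}

\begin{lemma}\label{lem:open}
Let $U\leq G$ be open and let $M$ be a solid $\F\br G$-module. There are isomorphisms of right $U$-modules
\[
\bH^i(G,\F\br G)\cong\bH^i(U,\F\br U),\qquad \Tor_i^{\F\br G}(M,I_G)\cong\Tor_i^{\F\br U}(M,I_U).
\]
Moreover, $G$ satisfies (FF) over $\F$ if and only if $U$ does.
\end{lemma}

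\begin{proof}
The module $\F\br G$ is coinduced from $\F\br U$, and $I_G$ is induced from $I_U$, compatibly with the right actions of $U$. So the isomorphisms are instances of Shapiro's lemma, which holds for solid modules because $\F\br G$ is free of finite rank over $\F\br U$. Condition (FF) passes to open subgroups by Shapiro's lemma. It passes from an open normal subgroup to $G$ by the Hochschild--Serre spectral sequence.
\end{proof}

\section{Finiteness conditions from vanishing conditions}\label{sec:finite}

The goal of this section is Theorem~\ref{thm:core}, from which Theorems~\ref{thmA} and~\ref{thmB} will follow. Here $G$ is an arbitrary profinite group, $\Lambda=\F$, $R=\F\br G$ and $I=I_G$.

\begin{definition}
We say that $G$ satisfies $\CM(p,n)$ if $\cd_pG\leq n$, condition (FF) holds over $\F$, and $\bH^i(G,\F\br G)=0$ for $i<n$.
\end{definition}

\subsection{Comparison maps}
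Let $D^\bullet=\iHom_R(P_\bullet,R)$, a complex of solid right $R$-modules. Let $M$ be a solid right $R$-module with projective resolution $Q_\bullet$. A morphism $\beta\colon M\to D^\bullet[n]$ in the derived category is represented by a chain map with components $Q_j\to\iHom_R(P_{n-j},R)$. For a solid left $R$-module $A$ it gives a chain map
\[
Q_j\otimes_RA\longrightarrow\iHom_R(P_{n-j},A),\qquad q\otimes a\longmapsto\bigl(x\mapsto\beta(q)(x)\,a\bigr),
\]
and hence morphisms
\[
\Phi^i_\beta(A)\colon\Tor^R_{n-i}(M,A)\longrightarrow\bH^i(G,A).
\]
These are natural in $A$ and in the pair $(M,\beta)$. Both complexes are exact functors of $A$, so the $\Phi^i_\beta$ commute with connecting homomorphisms, up to sign. We identify $\bH^0(G,I)$, the module of constant functions, with $\F$.

\begin{lemma}\label{lem:adjunction}
If $\Tor_i^R(M,I)=0$ for $i<n$, then $\beta\mapsto\Phi_\beta^0(I)$ is an isomorphism from the group of morphisms $M\to D^\bullet[n]$ onto $\Hom_G(\Tor_n^R(M,I),\F)$.
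\end{lemma}

\begin{proof}
Choose each $Q_j$ to be a direct sum of modules $R^J$. Let $K$ be the total complex of $Q_\bullet\otimes_RI\otimes_RP_\bullet$. We have $R=\iHom_{\F}(I,\F)$ as bimodules. So the tensor-hom adjunction gives an isomorphism of complexes
\[
\Hom_{R^{\mathrm{op}}}(Q_\bullet,D^\bullet)\cong\Hom_{\F}(K,\F).
\]
Up to the usual signs, it sends $\beta$ to the functional $q\otimes f\otimes x\mapsto\langle f,\beta(q)(x)\rangle$. The $n$th cohomology of the left side is the group of morphisms $M\to D^\bullet[n]$.

As an $\F$-module, $I$ is a direct sum of copies of $\F$. Thus each term of $K$ is a direct sum of profinite vector spaces, and is a projective solid $\F$-module. The spectral sequence
\[
\Tor_s^R\bigl(\Tor_t^R(M,I),\F\bigr)\Longrightarrow H_{s+t}(K)
\]
shows that $H_i(K)=0$ for $i<n$ and that $H_n(K)\cong\Tor_n^R(M,I)\otimes_R\F$. This last isomorphism is induced by $z\mapsto z\otimes1$, where $1\in P_0=R$. Since $K$ is a non-negative complex of projectives that is exact below degree $n$, we get
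\[
H^n\Hom_{\F}(K,\F)\cong\Hom_{\F}(H_n(K),\F)\cong\Hom_G(\Tor_n^R(M,I),\F).
\]
The image of $\beta$ is induced by $q\otimes f\mapsto\langle f,\beta(q)(1)\rangle$. This is the value at $1\in G$ of the function $\beta(q)(1)f$, so the image is $\Phi^0_\beta(I)$.
\end{proof}

\subsection{Surjectivity on an open subgroup}
The next proposition is the source of both finiteness conditions.

\begin{proposition}\label{prop:surjective}
Let $M$ be a solid right $R$-module, and let $\beta\colon M\to D^\bullet[n]$ satisfy $\Phi^0_\beta(I)\neq0$. Then some open subgroup of $G$ satisfies $\CM(p,n)$.
\end{proposition}

\begin{proof}
Write $M=\varinjlim M_\alpha$ with $M_\alpha$ profinite, and $I=\varinjlim C(G/U,\F)$ with $U$ open and normal. Since $\Tor$ commutes with direct limits, there are $\alpha$ and $U$ for which
\[
\Tor_n^R\bigl(M_\alpha,C(G/U,\F)\bigr)\longrightarrow H^0\bigl(G,C(G/U,\F)\bigr)=\F
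\]
is non-zero. Fix them, and replace $M$ by $M_\alpha$ and $\beta$ by its restriction. For a finite $\F\br U$-module $A$, put
\[
T^i(A)=\Tor_{n-i}^R(M,\Coind_U^GA).
\]
This is a profinite group, and it is zero for $i>n$. By Shapiro's lemma, $\Phi_\beta$ gives continuous homomorphisms
\[
\varphi^i_A\colon T^i(A)\longrightarrow H^i(U,A)
\]
that are natural in $A$ and compatible with connecting homomorphisms. By the choice of $U$, the image of $\varphi^0_{\F}$ contains $1$.

We show by induction on $i$ that $\varphi_A^i$ is surjective for every finite $A$. An element of $H^0(U,A)$ is the image of $1$ under a $U$-map $\F\to A$, which settles $i=0$. Let $i>0$ and $x\in H^i(U,A)$. The class $x$ dies in the coinduced module $C(U,A)\supseteq A$. That module is the union of its finite submodules, so $x$ dies in some finite module $B\supseteq A$. Hence $x=\delta y$ with $y\in H^{i-1}(U,B/A)$. By induction $y=\varphi^{i-1}_{B/A}(z)$ for some $z$, and then $x=\pm\varphi^i_A(\delta z)$.

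Thus the discrete group $H^i(U,A)$ is a continuous image of $T^i(A)$. It is therefore finite, and it is zero for $i>n$. So $U$ satisfies (FF) and $\cd_pU\leq n$.

Finally, let $V\leq U$ be open and normal in $G$. As $\F[G/V]\cong\Coind_U^G\F[U/V]$, the map
\[
\Phi^i_\beta\colon\Tor^R_{n-i}(M,\F[G/V])\longrightarrow H^i(G,\F[G/V])
\]
is a surjection onto a finite group. Pass to the inverse limit over $V$. Inverse limits of profinite groups are exact and commute with profinite $\Tor$. With Lemma~\ref{lem:limits} we obtain a surjection $\Tor^R_{n-i}(M,R)\to\bH^i(G,R)$. Its source vanishes for $i<n$. By Lemma~\ref{lem:open}, $\bH^i(U,\F\br U)=0$ for $i<n$.
\end{proof}

\begin{theorem}\label{thm:core}
Suppose that $M$ is a solid $\F\br G$-module such that $\bH_i(G,M\otimes_{\F}I_G)$ vanishes for $i<n$ and has a non-zero finite quotient $G$-module for $i=n$. Then some open subgroup of $G$ satisfies $\CM(p,n)$.
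\end{theorem}

\begin{proof}
By Lemma~\ref{lem:induced}, these homology groups are $\Tor_i^R(M,I)$. By Lemma~\ref{lem:open}, we may replace $G$ by an open subgroup acting trivially on the finite quotient. There is then a non-zero $G$-map $\Tor_n^R(M,I)\to\F$. By Lemma~\ref{lem:adjunction} it equals $\Phi^0_\beta(I)$ for some $\beta$, and Proposition~\ref{prop:surjective} applies.
\end{proof}

\section{Main results}\label{sec:main}

We first recall how duality follows once the finiteness conditions are known. We then prove Theorems~\ref{thmA} and~\ref{thmB}, and end with Poincar\'e groups.

\subsection{The duality isomorphism}
The next lemma is essentially a special case of \cite[Lemma~5.2]{CGMW}. We include a direct proof. Again $\Lambda$ is arbitrary and $R=\Lambda\br G$.

\begin{lemma}\label{lem:tor}
Suppose that $G$ satisfies (FF), that $H^i(G,A)=0$ for $i>n$ and all finite $R$-modules $A$, and that $\bH^i(G,R)=0$ for $i<n$. Then $D=\bH^n(G,R)$ is profinite and non-zero, $\cd_\Lambda G=n$, and
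\[
\Tor_j^R(D,M)\cong\bH^{n-j}(G,M)
\]
for all $j\in\Z$, naturally in the solid module $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limits}, $D$ is profinite, and $\bH^i(G,-)$ vanishes on profinite modules for $i>n$. So $\cd_\Lambda G\leq n$. By Lemma~\ref{lem:solid}(3), the vanishing extends to all solid modules. In particular $\bH^n(G,-)$ is right exact.

The natural map $D\otimes_RM\to\bH^n(G,M)$ is an isomorphism for $M=R^J$, since both sides are $D^J$. Both functors are right exact and preserve direct sums, so it is an isomorphism for all $M$. For $j>0$ the functor $\bH^{n-j}(G,-)$ vanishes on direct sums of modules $R^J$, hence on all projectives. It is therefore the $j$th left derived functor of $D\otimes_R-$. Lastly, $\Tor_n^R(D,\Lambda)\cong\Lambda\neq0$ gives $D\neq0$, and so $\cd_\Lambda G=n$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}, conditions (1)--(4)]
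We show that each of these is equivalent to the condition
\begin{itemize}
\item[($4'$)] $G$ satisfies $\CM(p,n)$ for every $p\in\pi(\Lambda)$.
\end{itemize}

$(4')\Rightarrow(4)$. A finite $R$-module has a finite filtration whose quotients are each killed by a prime in $\pi(\Lambda)$. So its cohomology is finite and vanishes above degree $n$. If $A$ is a finite $\Lambda$-module, then $R\otimes_\Lambda A$ has a finite filtration with quotients $k\br G$ for residue fields $k$. Each of these is a finite sum of copies of some $\F\br G$. Hence
\[
\bH^i(G,R\otimes_\Lambda A)=0\qquad\text{for }i\neq n.
\]
By Lemma~\ref{lem:limits} this extends to all profinite $\Lambda$-modules $A$. Taking $A=\Lambda$, we see that Lemma~\ref{lem:tor} applies. The same vanishing shows that the functor $A\mapsto\bH^n(G,R\otimes_\Lambda A)\cong D\otimes_\Lambda A$ is exact on profinite $\Lambda$-modules. Thus $D$ is flat.

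$(4)\Rightarrow(1),(2),(3)$. Combine Lemmas~\ref{lem:tor} and~\ref{lem:induced}. This also proves the last assertion of the theorem. The implication $(1)\Rightarrow(3)$ is trivial.

For the remaining two implications, fix $p\in\pi(\Lambda)$ and a residue field $k$ of characteristic $p$. Let $D$ be any module for which the assumed duality holds. If $A$ is a finite $\F\br G$-module, then $A_k=k\otimes_{\F}A$ is a finite $R$-module, and as a $G$-module it is a direct sum of copies of $A$. Applying \eqref{eq:duality} to $A_k$ with $j<0$ gives $\cd_pG\leq n$.

$(2)\Rightarrow(4')$. The discrete module $H^i(G,A_k)$ is isomorphic, as a solid module, to the profinite module $\bH_{n-i}(G,D\otimes_\Lambda A_k)$. So it is finite. Next, $D\otimes_\Lambda k\br G=(D\otimes_\Lambda k)\otimes_\Lambda R$ has no higher homology, by Lemma~\ref{lem:induced}. Thus $\bH^i(G,k\br G)=0$ for $i<n$, and $\CM(p,n)$ follows.

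$(3)\Rightarrow(4')$. Put $M=D\otimes_\Lambda k$, regarded as a solid $\F\br G$-module. Then $D\otimes_\Lambda C(G,k)=M\otimes_{\F}I_G$, so
\[
\bH_j(G,M\otimes_{\F}I_G)\cong H^{n-j}(G,C(G,k)).
\]
The right side is $k$ for $j=n$ and zero otherwise. By Theorem~\ref{thm:core}, an open subgroup satisfies $\CM(p,n)$. As $\cd_pG\leq n$, Lemma~\ref{lem:open} shows that $G$ does too.
\end{proof}

Taking $\Lambda=\F$, we see that $\CM(p,n)$ says precisely that $G$ is a duality group of dimension $n$ over $\F$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
$(1)\Rightarrow(2)$. By Lemmas~\ref{lem:open} and~\ref{lem:induced}, we may assume that $G$ itself is a duality group. Then $D_p\neq0$ and $\bH^i(G,\F\br G)=0$ for $i<n$. Duality gives $\bH_i(G,D_p\otimes_{\F}I_G)\cong H^{n-i}(G,I_G)=0$ for $i<n$.

$(2)\Rightarrow(3)$. Take $M=D_p$. The complex $D^\bullet$ has no cohomology below degree $n$, so truncation gives a morphism $\beta\colon D_p\to D^\bullet[n]$ inducing the identity of $D_p$. It is non-zero because $D_p\ne0$. By Lemmas~\ref{lem:induced} and~\ref{lem:adjunction}, it yields a non-zero $G$-map $\bH_n(G,D_p\otimes_{\F}I_G)\to\F$. This map is an epimorphism, since it is non-zero on some profinite module mapping to its source.

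$(3)\Rightarrow(1)$. This is Theorem~\ref{thm:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, condition (5)]
Suppose that $G$ satisfies $\CM(p,n)$. It has no element of order $p$, since $\cd_pG<\infty$, and it is balanced by Theorem~\ref{thmB}.

Conversely, suppose that $G$ has no element of order $p$ and is balanced of dimension $n$ at $p$. By Theorem~\ref{thmB}, an open subgroup $U$ satisfies $\CM(p,n)$. Serre's theorem \cite{Ser65} states that a profinite group without elements of order $p$ has the same cohomological $p$-dimension as its open subgroups. So $\cd_pG\leq n$, and $G$ satisfies $\CM(p,n)$ by Lemma~\ref{lem:open}. Hence (5) is equivalent to ($4'$).
\end{proof}

\subsection{Poincar\'e duality}
In this subsection $\Lambda=\F$ and $R=\F\br G$. The module $E_i(G)$ is the underlying group of $\bH_i(G,I_G)$. A non-zero solid module can have trivial underlying group, so Theorem~\ref{thmC} does not follow directly from Theorem~\ref{thmB}. We use Tate's duality theorem in the following form.

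\begin{theorem}[{Tate, see \cite[Theorem~3.4.6 and Corollary~3.4.7]{NSW}}]\label{thm:tate}
Let $U$ be a profinite group with $\cd_pU=n$ and $E_i(U)=0$ for $i<n$. Then
\[
H^i\bigl(U,\Hom(A,E_n(U))\bigr)\cong H^{n-i}(U,A)^*
\]
as abstract groups, for all $i$, naturally in the finite $\F\br U$-module $A$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For an open subgroup $U$ we have $E_i(U)=E_i(G)$ as $U$-modules. If $U$ satisfies (FF), Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:Edual}
\bH^i(U,\F\br U)\cong E_i(U)^*.
\end{equation}
This proves that the condition is necessary.

For sufficiency, put $E=E_n(G)$. Forgetting topologies, form the complex of discrete $G$-modules
\[
J_\bullet=\varinjlim_V\,C(G/V,\F)\otimes_RP_\bullet,
\]
where $V$ runs through the open normal subgroups. The $V$th complex is the Pontryagin dual of $\Hom_R(P_\bullet,\F[G/V])$, so $H_i(J_\bullet)=E_i(G)$. Each $J_i$ is a direct sum of copies of $I_G$. Let $Z\subseteq J_n$ be the module of cycles. By hypothesis the sequence
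\begin{equation}\label{eq:Z}
0\to Z\to J_n\to J_{n-1}\to\dots\to J_0\to0
\end{equation}
is exact.

The finite quotient of $E$ provides a non-zero linear form $\lambda\colon E\to\F$ that is invariant under an open subgroup. Choose $z\in Z$ with $\lambda([z])=1$. As $Z$ is discrete, some open subgroup $U$ fixes both $\lambda$ and $z$. The trivial module $\F$ is then a direct summand of both $Z$ and $E$ as $U$-modules.

Let $A$ be a finite $\F\br U$-module. Each $J_i\otimes A$ is a coinduced $U$-module. Tensoring \eqref{eq:Z} with $A$ therefore gives $H^m(U,Z\otimes A)=0$ for $m>n$. Since $A$ is a summand of $Z\otimes A$, we get $\cd_pU\leq n$. Equality holds because $E\neq0$.

Now Theorem~\ref{thm:tate} applies. With $A=\F$ and $i=n$ it gives $H^n(U,E)\cong\F$. With $i=0$, after taking the inverse limit over the finite submodules $A\subseteq E$, it gives
\[
\End_U(E)\cong H^n(U,E)^*\cong\F.
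\]
So $E$ is indecomposable as a $U$-module, and hence $E=\F$.

We conclude as in \cite[proof of Proposition~3.7.6]{NSW}. Applying Theorem~\ref{thm:tate} to $A$ and to $A^*$ shows that the vector space $H^i(U,A)$ is isomorphic to its algebraic double dual. It is therefore finite, and $U$ satisfies (FF). By \eqref{eq:Edual}, the group $U$ satisfies $\CM(p,n)$ and $\bH^n(U,\F\br U)$ has order $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
For $U$ open and normal, put $A^i_U=H^i(G,\F[G/U])=H^i(U,\F)$. Call an inverse system \emph{pro-zero} if each of its terms receives a zero transition map. We claim that $(A^i_U)_U$ is pro-zero for $i<n$ and that $H^n(G,R)=\varprojlim A^n_U$.

In case (a), Lemma~\ref{lem:limits} gives $H^i(G,R)=\varprojlim A^i_U$ for $i\leq n$. An inverse system of finite groups with limit zero is pro-zero, which proves the claim.

In case (b), restrict to a cofinal sequence of subgroups $U$. The groups $A^i_U$ are countable, and there are Milnor exact sequences \cite[Theorem~2.7.5]{NSW}
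\[
0\to{\varprojlim}^1A_U^{i-1}\to H^i(G,R)\to\varprojlim A^i_U\to0.
\]
So for $i<n$ we have $\varprojlim A^i_U=0$, and ${\varprojlim}^1A^i_U$ is finite. By an argument of Gray \cite{Gray}, this forces the Mittag-Leffler condition. Indeed, suppose that the images $B_V\subseteq A^i_U$ of the groups $A^i_V$ did not stabilise. Then $\varprojlim_VA^i_U/B_V$ would be uncountable. So would be its quotient ${\varprojlim}^1B_V$ by the image of $A^i_U$. But ${\varprojlim}^1B_V$ is a quotient of the finite group ${\varprojlim}^1A^i_V$. A Mittag-Leffler tower with limit zero is pro-zero, and its ${\varprojlim}^1$ vanishes. This proves the claim.

It follows that $E_i(G)=0$ for $i<n$. A non-zero finite submodule $B$ of $H^n(G,R)$ embeds in $A^n_U$ for all small $U$, so $B^*$ is a quotient of $E_n(G)$. Now apply Theorem~\ref{thmC}.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples show that the Cohen--Macaulay condition does not imply duality once either standing hypothesis of \cite{CGMW} is dropped. By Theorem~\ref{thmA}, they also show that the second vanishing condition in the definition of a balanced group is needed. We work over $\F$, where flatness is automatic.

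We use the solid Hochschild--Serre spectral sequence \cite[Lemma~6.7]{CGMW}. Since $\F\br{G\times\Z_p}=\F\br G\br t$, where $1+t$ generates $\Z_p$, it gives
\begin{equation}\label{eq:shift}
\bH^{i+1}(G\times\Z_p,\F\br{G\times\Z_p})\cong\bH^i(G,\F\br G)\qquad\text{for all }i\in\Z.
\end{equation}

\subsection{Cohen--Macaulay groups without condition (FF)}

\begin{proposition}
For every $n\geq1$ there is a pro-$p$ group $G$ with $\cd_pG=n$ such that $\bH^i(G,\F\br G)\neq0$ exactly for $i=n$, but $G$ is not a duality group over $\F$.
\end{proposition}

\begin{proof}
Let $F$ be a free pro-$p$ group of countably infinite rank. As $F$ is an infinite pro-$p$ group, $\bH^0(F,\F\br F)=0$. The trivial module has a projective resolution of length one. So cohomology vanishes above degree one, and $\bH^1(F,\F\br F)$ maps onto $H^1(F,\F)\neq0$. By \eqref{eq:shift}, the group $G=F\times\Z_p^{n-1}$ has the stated cohomology. Since $H^1(G,\F)$ is infinite, Theorem~\ref{thmA} shows that $G$ is not a duality group.
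\end{proof}

\subsection{Cohen--Macaulay groups of infinite cohomological dimension}

\begin{proposition}
For every $n\geq1$ there is a profinite group $G$ with the following properties. It satisfies (FF) over $\F$, it has no element of order $p$, and $\bH^i(G,\F\br G)\neq0$ exactly for $i=n$. However, all its open subgroups have infinite cohomological $p$-dimension.
\end{proposition}

\begin{proof}
By \eqref{eq:shift} it is enough to treat $n=1$. For $d\geq1$ put $q=p^d$, and let $W_d\cong\Z_p^d$ be the additive group of Witt vectors of $\mathbb F_q$. Let $\mathbb F_q^\times$ act on it through Teichm\"uller representatives, and put
\[
S_d=W_d\rtimes\mathbb F_q^\times,\qquad S=\prod_{d\geq1}S_d.
\]
The group $S$ has no element of order $p$.

We check that $S$ satisfies (FF). The group $H^i(S_d,\F)$ consists of the $\mathbb F_q^\times$-invariants of $\bigwedge^i\Hom(W_d,\F)$. After extending scalars to $\mathbb F_q$, this representation is a sum of characters $x\mapsto x^{-e}$, where $e$ is a sum of $i$ distinct numbers among $1,p,\dots,p^{d-1}$. For $0<i<d$ we have $0<e<q-1$, so $H^i(S_d,\F)=0$. By the K\"unneth formula, $H^i(\prod_{d>m}S_d,\F)=0$ for $0<i\leq m$. Let $A$ be a finite $\F\br S$-module, and choose $m\geq i$ such that $\prod_{d>m}S_d$ acts trivially on $A$. Then $H^i(S,A)=H^i(\prod_{d\leq m}S_d,A)$. This is finite, because $\prod_{d\leq m}S_d$ has an open subgroup that is a finite power of $\Z_p$.

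Let $G=S\amalg S$ be the free profinite product. Its elements of finite order are conjugate into a factor \cite{HR}, so none has order $p$. For finite modules $A$ there is a Mayer--Vietoris sequence \cite[Section~9.2]{RZ}
\[
\dots\to H^{i-1}(1,A)\to H^i(G,A)\to H^i(S,A)\oplus H^i(S,A)\to H^i(1,A)\to\cdots,
\]
whose middle summands refer to the two factors. So $G$ satisfies (FF). By Lemma~\ref{lem:limits}, the sequence also holds for $A=R=\F\br G$.

Over $\F\br{W_d}=\F\br{t_1,\dots,t_d}$, the module $R$ is a product of copies of the ring. The Koszul complex gives $\bH^i(W_d,R)=0$ for $i<d$. As $W_d$ is normal in $S$ and $d$ is arbitrary, $\bH^i(S,R)=0$ for all $i$, for either factor $S$. Hence $\bH^1(G,R)\cong R$, and $\bH^i(G,R)=0$ for $i\neq1$. Finally, every open subgroup of $G$ contains a copy of $\Z_p^d$ for every $d$.
\end{proof}

\subsection{Invariant classes without Poincar\'e duality}
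The vanishing condition in Theorem~\ref{thmC} is needed. Indeed, a Demushkin group $G$ of infinite rank has $E_2(G)\cong\F$ (see \cite{Bar}), but it fails (FF). Our last example shows that vanishing of $H^i(G,\F\br G)$ in low degrees is no substitute. The group can be viewed as the pro-$p$ fundamental group of a sphere with infinitely many cone points.

\begin{proposition}\label{prop:orbifold}
There is a second countable pro-$p$ group $G$ such that $H^i(G,\F\br G)=0$ for $i<2$ and $H^2(G,\F\br G)$ contains the trivial module $\F$, while every open subgroup of $G$ has an element of order $p$.
\end{proposition}

\begin{proof}
Let $F_m$ be the free pro-$p$ product of groups $\langle c_1\rangle,\dots,\langle c_m\rangle$ of order $p$. Let $F=\varprojlim F_m$, where the transition maps kill the last generator. Put $w_0=1$, $w_j=c_1\cdots c_j$ and $r=\lim w_j$. Let $N$ be the closed normal closure of $r$, and put $G=F/N$ and $R=\F\br G$.

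The abelianisation of $G$ is $\prod_j\F$ modulo the diagonal. So $G$ is infinite, which gives $H^0(G,R)=0$, and each $c_j$ has order $p$ in $G$. As $c_j\to1$, every open subgroup contains some $c_j$.

Let $\mathfrak a_F$ and $\mathfrak a_G$ be the augmentation ideals. We have $\mathfrak a_F=\prod_j\F\br F(c_j-1)$, by \cite[Proposition~1.6]{Win} applied to each $F_m$. The kernel of $R\otimes_{\F\br F}\mathfrak a_F\to\mathfrak a_G$ is $H_1(N,\F)$, and it is generated by the image of $r-1=\sum_jw_{j-1}(c_j-1)$. This gives an exact sequence
\begin{equation}\label{eq:left}
0\to R\xrightarrow{\ \partial\ }\prod_jR(c_j-1)\xrightarrow{\ \Sigma\ }\mathfrak a_G\to0,\qquad\partial(x)=\bigl(xw_{j-1}(c_j-1)\bigr)_j,
\end{equation}
where $\Sigma$ is summation. Here $\partial$ is injective: if $\partial(x)=0$, then $xw_j=x$ for all $j$, so $x$ is $G$-invariant and hence zero.

Put $c_j'=w_{j-1}c_jw_{j-1}^{-1}$. The assignment $c_j\mapsto c'_j$ induces compatible endomorphisms of the groups $F_m$ that are the identity on Frattini quotients. These are automorphisms, so it defines an automorphism of $F$. We may therefore repeat the argument with right modules and the generators $c_j'$. Since $r-1=\sum_j(c'_j-1)w_{j-1}$, we obtain an exact sequence
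\begin{equation}\label{eq:right}
0\to R\xrightarrow{\ \partial'\ }\prod_j(c'_j-1)R\xrightarrow{\ \Sigma\ }\mathfrak a_G\to0,\qquad\partial'(x)=\bigl(w_{j-1}(c_j-1)x\bigr)_j.
\end{equation}

Now apply $\Hom_R(-,R)$ to \eqref{eq:left}. Since $R$ is free over $\F[\langle c_j\rangle]$, a homomorphism $R(c_j-1)\to R$ sends $c_j-1$ to an element $a_j\in(c_j-1)R$, and any such element occurs. Every family $(a_j)$ defines a continuous homomorphism on the product, because almost all the ideals $R(c_j-1)R$ vanish in any given $\F[G/U]$. So there is an exact sequence of right modules
\[
0\to\Hom_R(\mathfrak a_G,R)\to\prod_j(c_j-1)R\xrightarrow{\ \psi\ }R\to\Ext^1_R(\mathfrak a_G,R)=H^2(G,R),
\]
with $\psi((a_j))=\sum_jw_{j-1}a_j$. The substitution $b_j=w_{j-1}a_j$ identifies $\psi$ with the map $\Sigma$ of \eqref{eq:right}.

The kernel of $\psi$ therefore consists of the families $((c_j-1)x)_j$ with $x\in R$. These are the restrictions of homomorphisms $R\to R$, so $H^1(G,R)=0$. The image of $\psi$ is $\mathfrak a_G$, so $R/\mathfrak a_G=\F$ embeds in $H^2(G,R)$.
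\end{proof}

\end{document}
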